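# KdV Surfaces from Polynomial Variational Principles: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs consisting of a Korteweg–de Vries (KdV) surface in three dimensional Minkowski space and a functional, polynomial in the mean and Gaussian curvatures, for which the surface is critical. A non-flat KdV surface is critical for a nontrivial functional of this kind if and only if it comes from a travelling wave. The result is local, applies to all smooth solutions, and puts no bound on the degree. In particular, no open piece of a multi-soliton surface is critical. For travelling waves we find all Lagrange functions of every degree. We also classify the Willmore-like KdV surfaces.

## 1 Introduction

Minimal surfaces, Willmore surfaces and the equilibrium shapes of membranes are critical points of integrals of polynomials in the mean curvature $H$ and the Gaussian curvature $K$. The Euler–Lagrange equation of such an integral, the generalized shape equation [1], is hard to solve. The soliton surfaces of Sym [2] and of Fokas and Gelfand [3] are a natural supply of candidate solutions.

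Gürses and Tek [4] found that the surfaces obtained from the KdV equation by spectral deformation include solutions of the shape equation. They assumed a travelling wave, computed Lagrange functions of degrees three and four, and stated a form for general degree without proof. Their later accounts [5, 6], and Tek's work on mKdV surfaces [7], also proceed from travelling waves, one degree at a time. For curves, Musso and Nicolodi [8] gave a variational characterization of the null curves that move rigidly under the KdV flow. To our knowledge, it has remained open whether any other solution, such as a two-soliton, gives a critical surface for a polynomial of high enough degree.

In this work we settle this question. Sections 2 and 3 set up the surfaces and the shape equation. Section 4 states the classification and finds all the Lagrange functions. Section 5 proves that the list of surfaces is complete. The proof continues the solution to a complex pole by a theorem of Domrin [9], which was applied in [10] to ordinary differential equations compatible with KdV. At the pole we use a form of the expansion of Weiss, Tabor and Carnevale [11]. The main new tool is a family of comparison Lagrange functions which handles all degrees at once.

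## 2 Spectral deformation of the KdV equation

Let $u$ be a smooth real solution, on a connected open subset of $\mathbb R^2$, of
$$u_t=\tfrac14u_{3x}+\tfrac32uu_x. \tag{1}$$
Its Lax equations are $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where
$$U=\begin{pmatrix}0&1\\ \lambda-u&0\end{pmatrix},\qquad V=\begin{pmatrix}-\frac14u_x&\lambda+\frac12u\\ -\frac14u_{2x}+(\lambda+\frac12u)(\lambda-u)&\frac14u_x\end{pmatrix}.$$
The *KdV surface* of $u$ is given locally by $F=\mu\Phi^{-1}\Phi_\lambda\in sl(2,\mathbb R)$, with $\mu\ne0$. We use the inner product $\langle X,Y\rangle=\frac12\operatorname{tr}XY$. Its sign is opposite to that in [4] and makes the unit normal have square $+1$, as equation (3) below requires.

**Proposition 1** (Gürses–Tek [4]). *The fundamental forms are*
$$g=\mu^2\left[dx\,dt+\tfrac12(4\lambda-u)dt^2\right],\qquad h=\mu\left[\left(dx+(\lambda+\tfrac12u)dt\right)^2+\tfrac14u_{2x}dt^2\right].$$

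The Galilean change $(x,u)\mapsto(x+\frac32\lambda t,\ u-\lambda)$ preserves (1) and removes $\lambda$, and $\mu$ only rescales the surface. So we take $\lambda=0$ and $\mu=1$ without loss of generality. With $w=u_{2x}+3u^2$ we have
$$H=2u,\qquad K=-u_{2x}=3u^2-w,\qquad 4u_t=w_x. \tag{2}$$

**Theorem 2** (Domrin [9]; see also [10, Section III]). *A holomorphic solution of the KdV equation in a bidisk $|x-x_0|<\epsilon_1$, $|t-t_0|<\epsilon_2$ extends meromorphically to $\mathbb C\times\{|t-t_0|<\epsilon_2\}$.*

## 3 Surfaces from a variational principle

For a polynomial $E(H,K)$ and a constant $p$, the Euler–Lagrange equation of $\int E\,dA+p\int dV$ is [1, 4]
$$L[E]+2p=0,\qquad L[E]=(\nabla^2+4H^2-2K)E_H+2(\nabla\cdot\bar\nabla+2KH)E_K-4HE. \tag{3}$$
Here $\nabla\cdot\bar\nabla f=\nabla_i(Kh^{ij}\nabla_jf)$, where $h^{ij}$ is the inverse of $h_{ij}$. The tensor $Kh^{ij}$ extends smoothly across $K=0$.

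**Definition 3.** *A surface is* critical *for $(E,p)$ if it satisfies (3). The pairs $(cK,0)$, for which every surface is critical, are* trivial. *The* degree *of $E$ is counted with $\deg H=1$ and $\deg K=2$.*

**Proposition 4.** *Regard $E$ as a function of $u$ and $w$. On a KdV surface,*
$$L[E]=\mathcal AE_u-8uE+\mathcal BE_w, \tag{4}$$
*where*
$$\begin{aligned}\mathcal Af={}&2f_{xt}+(uf_x)_x+(5u^2+w)f,\\ \mathcal Bf={}&8f_{tt}+4uf_{xt}+2(u^2+w)f_{2x}+8u_xf_t+(16u_t+10uu_x)f_x\\&+(12u_{xt}+6u_x^2+20uw-12u^3)f.\end{aligned}$$

*Proof.* Since $\det g$ is constant,
$$\nabla^2f=4f_{xt}+2(uf_x)_x,\qquad \nabla\cdot\bar\nabla f=-(u_{2x}f_x)_x-(2\partial_t-\partial_x\circ u)(2f_t-uf_x).$$
Also $E_H=\frac12E_u+3uE_w$ and $E_K=-E_w$. This gives (4) with $\mathcal Bf=6\mathcal A(uf)-2\nabla\cdot\bar\nabla f-8uKf$. Expanding and eliminating $u_{3x}$ by (1) gives the stated form. ∎

## 4 KdV surfaces

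A *travelling wave* is a solution with $u_t=\alpha u_x$, where the constant $\alpha$ may be zero. For some constants $\beta,\gamma$ it satisfies
$$w=4\alpha u+4\beta,\qquad u_x^2=Y(u)=-2u^3+4\alpha u^2+8\beta u+2\gamma. \tag{5}$$
The surface is flat exactly when $u_{2x}=0$. By (1), $u$ is then constant or
$$u=-\frac{2(x-x_0)}{3(t-t_0)}. \tag{6}$$

### 4.1 Willmore-like KdV surfaces

**Proposition 5.** *The surface of a nonconstant solution satisfies $\nabla^2H+aH^3+bHK=0$, with $a,b$ constant, if and only if $u$ is a travelling wave and one of the following holds:*

i) $(a,b)=(\frac74,1)$, $\ \beta=-\frac45\alpha^2$, $\ \gamma=\frac{16}5\alpha^3$;

ii) $(a,b)=(-2,6)$, $\ \alpha=\gamma=0$;

iii) $4a+3b=10$, $\ \alpha=\beta=\gamma=0$.

Family i) is the one found in [4], written in our sign convention. The proof is in Section 5.4.

### 4.2 KdV surfaces from a variational principle

Put
$$a_n=(n+2)(2n^2-5n+4),\qquad b_n=2(2n+3)(n+4).$$
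Both are nonzero for $n\ge0$.

**Proposition 6.** *Let $u$ be a nonconstant travelling wave. For every polynomial $P(H,K)$ there are a unique polynomial $f(H)$ and a unique constant $p$ such that the surface is critical for $(KP+f,\,p)$. The pairs $(E,p)$ with $\deg E\le N$ for which it is critical form a vector space of dimension $\lfloor N^2/4\rfloor$.*

*Proof.* Let $e(u)$ and $q(u)$ be the values of $E$ and $E_w$ at $w=4\alpha u+4\beta$, and put $\Omega=u^2+4\alpha u+4\beta$. Substituting (5) and $E_u=e'-4\alpha q$ into (4) gives
$$L[E]=\frac d{du}\Big\{(u+2\alpha)(Ye''-\tfrac12Y'e')+(8\alpha^2+8\beta-4u^2)e+2\Omega Yq'+\big(6(u+2\alpha)Y-\Omega Y'\big)q\Big\}. \tag{7}$$
Thus $L[E]$ is a polynomial in $u$ of degree at most $\deg E+1$, and $L[u^n]$ has leading term $-a_nu^{n+1}$. Hence $1,L[1],L[H],L[H^2],\dots$ is a triangular basis of $\mathbb R[u]$.

Expanding $-L[KP]$ in this basis determines $p$ and $f$, with $\deg f\le\deg KP$. The dimension is therefore the number of monomials $H^iK^j$ with $j\ge1$ and $i+2j\le N$, which is $\lfloor N^2/4\rfloor$. ∎

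**Example 1.** For $N=3$, up to a factor and a multiple of $K$,
$$E=28HK-11H^3+60\alpha H^2+(80\beta-32\alpha^2)H+16\gamma-320\alpha\beta,\qquad p=128(\alpha\gamma+8\beta^2).$$
The cubic case is due to Gürses and Tek [4, 5]. These constants follow directly from (7); those printed in [4] are different.

**Proposition 7.** *The surface of a constant solution is critical if and only if $2H^2E_H-2HE+p=0$ at $(H,K)=(2u,0)$. The surface of (6) is critical if and only if $p=0$ and $E=c_1H+c_2K+K^2P(H,K)$ for some constants $c_1,c_2$ and polynomial $P$.*

*Proof.* The first statement is (3). For (6), $u$ and $u_x$ are independent functions, and
$$\nabla^2f(u)=8u_x^2(uf')',\qquad \nabla\cdot\bar\nabla f(u)=-4u_x^2(u^2f')'.$$
Write $E=A(H)+B(H)K+K^2P$. The part of (3) free of $u_x$ is $4H^2A'-4HA+2p=0$, so $p=0$ and $A=c_1H$. What remains is $(H^2B')'=0$, so the polynomial $B$ is constant. ∎

Our main result is that there are no other cases.

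**Theorem 8.** *A KdV surface is critical for some nontrivial polynomial pair $(E,p)$ if and only if $u$ is a travelling wave or has the form (6). Hence Propositions 6 and 7 list all critical KdV surfaces together with all their polynomial functionals.*

Combining this with the uniqueness in Proposition 6 gives the following.

**Corollary 9.** i) *No open piece of the surface of an $n$-soliton with $n\ge2$, or of a finite-gap solution with at least two open gaps, is critical for a nontrivial polynomial pair.*

ii) *No non-flat KdV surface is critical for a nontrivial pair with $E=f(H)+cK$, $f$ a polynomial. This excludes the Willmore and Helfrich functionals. The least possible degree for a non-flat surface is three.*

## 5 Derivation of the classification

We first show that, at a pole, equation (3) forces the solution to be a travelling wave. We then reduce the general case to this one.

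### 5.1 Expansion at a pole

At a generic point of a pole curve $x=x_0(t)$, the leading terms of (1) give $u=-2(x-x_0)^{-2}+\cdots$. So $u^{-1/2}$ and $t$ are local coordinates. Put $\eta=\frac12u_x^2+u^3$, fix $\kappa$ with $\kappa^2=-2$, and choose the root so that $u_x=\kappa(u^3-\eta)^{1/2}$.

On series in $u^{-1/2}$, a prime denotes $\partial_u$ at fixed $t$. A dot, or $\delta$, denotes $\kappa\,\partial_t$ at fixed $u$. By (2),
$$w=\eta',\qquad \partial_x=u_x\partial_u,\qquad \partial_t=\tfrac14\eta''\partial_x+\kappa^{-1}\delta .$$
These two derivations commute exactly when
$$\eta'''=(u^3-\eta)^{-3/2}\,\dot\eta. \tag{8}$$
Since $\eta=o(u^3)$, comparing powers gives
$$\eta=2\alpha u^2+4\beta u+\tfrac{16}3\dot\alpha u^{1/2}+\gamma+\cdots .$$
Here $\alpha,\beta,\gamma$ are functions of $t$, and all other coefficients are polynomials in them and their derivatives. Any three holomorphic germs $\alpha,\beta,\gamma$ give a formal solution. If they are constant, we recover (5).

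To first order in these functions, (8) reads $j(j-1)(j-2)\eta_j=\dot\eta_{j+3/2}$ for the coefficient $\eta_j$ of $u^j$. So the linear part of $\eta$ is
$$\begin{aligned}&2\alpha u^2+4\beta u+\tfrac{16}3\dot\alpha u^{1/2}+\gamma-\tfrac{32}{15}\dot\beta u^{-1/2}-\tfrac89\ddot\alpha u^{-1}\\&\qquad-\tfrac8{105}\dot\gamma u^{-3/2}+\tfrac4{45}\ddot\beta u^{-2}+\tfrac{64}{2835}\dddot\alpha u^{-5/2}+\cdots.\end{aligned} \tag{9}$$

Give $u,\alpha,\beta,\gamma$ the *weights* $1,1,2,3$, and let each dot add $\frac32$. Then $\eta$ has weight 3. If $E$ is homogeneous of degree $N$, the coefficient of $u^j$ in $L[E]$ has weight $N+1-j$.

The *order* of a series is its highest exponent of $u$. By (4), $\mathcal A$ raises order by at most 2, and $L[u^n]=-a_nu^{n+1}+\cdots$. For $\phi=\phi(t)$,
$$\mathcal B(\phi u^n)=-b_n\phi u^{n+3}+\text{const}\cdot\alpha\phi u^{n+2}+(4n+8)\dot\phi u^{n+3/2}+\cdots. \tag{10}$$
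The first term of (10) that contains $\gamma$ explicitly is $4(n+1)(n+3)\gamma\phi u^n$.

### 5.2 Comparison Lagrange functions

Write $(u^2+w)^{1/2}=u+2s$, where $s=w/(4u)+\cdots$. The principal curvatures are $k_1=3u+2s$ and $k_2=u-2s$. For $n\in\mathbb Z$ define
$$M_n=k_2^{\,n+1}\big((n+1)k_1-nk_2\big).$$
This is $u^{n+2}$ times a power series in $w/u^2$:
$$M_n=u^{n+2}(1+\varepsilon)^{n+1}\big(2n+3-(2n+1)\varepsilon\big),\qquad \varepsilon=1-(1+w/u^2)^{1/2}. \tag{11}$$
Put $\chi=\beta-\alpha^2$ and $\psi=\gamma+8\alpha^3$. Let $\mathcal I$ be the ideal generated by $\chi$, $\psi$, their derivatives, and all monomials carrying at least two dots.

**Lemma 10.** *All coefficients of $L[M_n]$ lie in $\mathcal I$, and*
$$L[M_n]=\big(4n(n+1)\psi+\mathrm{const}\cdot\alpha\chi\big)u^n+4n(2n+1)(n-2)\dot\chi\,u^{n-1/2}+\cdots.$$
*The linear parts of the coefficients of $u^{n-1}$, $u^{n-3/2}$ and $u^{n-5/2}$ are, respectively,*
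$$-16n^2\ddot\alpha,\qquad-\tfrac43n(n+1)\dot\psi,\qquad-\tfrac{16}{15}n(n-9)\dddot\alpha.$$

*Proof.* We use a complex principal frame. The geometric identities below are algebraic consequences of (1), so they also hold for formal series. Let $\rho=k_1-k_2$. By Proposition 1, the principal directions are
$$X_1=2\kappa^{-1}\delta+2(\tfrac14\eta''+u+s)\partial_x,\qquad X_2=2\kappa^{-1}\delta+2(\tfrac14\eta''-s)\partial_x,$$
and $v_1=\rho^{-1/2}X_1$, $v_2=(-\rho)^{-1/2}X_2$ are orthonormal. Let $\tau_i=\operatorname{div}v_i$ and $D_i=v_i+\tau_i$. The Codazzi and Gauss equations are
$$v_1k_2=\rho\tau_1,\qquad v_2k_1=-\rho\tau_2,\qquad D_1\tau_1+D_2\tau_2=-k_1k_2.$$
For $\Theta=\tau_1^2+k_2^2$ they imply
$$v_1\Theta=-2\tau_1(\Theta+D_2\tau_2). \tag{12}$$

With $E_i=\partial E/\partial k_i$, the differential terms of $\frac12L[E]$ are the double divergence of $\sum E_i\,v_i\otimes v_i$. Thus
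$$\tfrac12L[E]=\sum_{i=1}^2\Big(D_i\big(v_iE_i+(E_i-E_{3-i})\tau_i\big)+k_i^2E_i\Big)-(k_1+k_2)E.$$
For $E=M_n$, the arguments of $D_1$ and $D_2$ are $nk_2^{n+1}\tau_1$ and $T\,v_2k_2-nk_2^{n+1}\tau_2$, where
$$T=n(n+1)k_2^{n-1}\big((n+1)k_1-(n+2)k_2\big).$$
The Gauss equation now gives
$$\tfrac12L[M_n]=n(n+1)\rho k_2^n\Theta-nk_2^{n+1}D_2\tau_2+D_2\big(T\,v_2k_2-nk_2^{n+1}\tau_2\big). \tag{13}$$

Work modulo $\mathcal I$, so that the coefficients lie in $\mathbb C[\alpha,\dot\alpha]/(\dot\alpha^2)$. If we also set $\dot\alpha=0$, then $s=\frac14\eta''=\alpha$ and $u_x^2=-\rho k_2^2$, whence $\Theta=0$. So, modulo $\mathcal I$, both $\Theta$ and $\frac14\eta''-s$ are multiples of $\dot\alpha$.

It follows that $v_2$ sends every series to a multiple of $\dot\alpha$, and that $D_2$ annihilates such multiples. All the $D_2$ terms in (12) and (13) therefore vanish. Equation (12) then forces a nonzero $\Theta$ to have order $-1$. The coefficient of $u^{-1}$ in $\Theta$ has weight 3, whereas $\alpha^i\dot\alpha$ never has integer weight. Hence $\Theta\equiv0$ and $L[M_n]\equiv0$ modulo $\mathcal I$.

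Next we linearize in $\alpha,\beta,\gamma$. Equation (13) becomes
$$L[M_n]=2nu^n\big(2(n+1)u\Theta+v_2^2k_1+(n+1)(2n+1)v_2^2k_2\big).$$
To the same accuracy, $s=\eta'/(4u)$ and
$$u\Theta=\eta-2u^2s+2u^3s'-2u^{1/2}\dot s,$$
$$v_2^2k_1=-6u^{3/2}\dot s'+2\ddot s/u,\qquad v_2^2k_2=-2u^{3/2}\dot s'-2\ddot s/u.$$
Inserting (9), we obtain, up to $O(u^{-3})$,
$$\begin{aligned}u\Theta&=\gamma-6\dot\beta u^{-1/2}-4\ddot\alpha u^{-1}-\tfrac13\dot\gamma u^{-3/2}-\tfrac4{15}\dddot\alpha u^{-5/2},\\ v_2^2k_1&=6\dot\beta u^{-1/2}+8\ddot\alpha u^{-1}+6\ddot\beta u^{-2}+\tfrac{16}3\dddot\alpha u^{-5/2},\\ v_2^2k_2&=2\dot\beta u^{-1/2}-\tfrac23\ddot\beta u^{-2}.\end{aligned}$$
This gives the stated linear terms and shows that $\beta u^{n+1}$ does not occur. The elements of $\mathcal I$ of weight at most $\frac72$ are spanned by $\chi,\alpha\chi,\psi,\dot\chi$, and the lemma follows. ∎

### 5.3 The coefficients at a pole are constant

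**Proposition 11.** *If a formal solution from Section 5.1 satisfies (3) for a nontrivial polynomial pair, then $\alpha,\beta,\gamma$ are constant.*

*Proof.* Suppose not. There are three cases, according to the first nonconstant function among $\alpha,\beta,\gamma$. In each we define $W$ and a series $\sigma$ of order zero, with leading coefficient $\phi$.

| Case | First nonconstant function | $W$ | $\sigma$ | $\phi$ |
|---|---|---|---|---|
| i) | $\alpha$ | $w$ | $W/(4u)$ | $\alpha$ |
| ii) | $\beta$ | $w-4\alpha u$ | $W/4$ | $\beta$ |
| iii) | $\gamma$ | $w-4\alpha u-4\beta$ | $\frac{35}4u^{5/2}W$ | $\dot\gamma$ |

Put $e(u)=E|_{W=0}$ and $Q=E_w$. After subtracting a multiple of $K$, we may assume that $e$ has no $u^2$ term. If $Q=0$, then $a_n\ne0$ forces $e=0$ and $p=0$. So $Q\ne0$.

**Preparation.** Assume that $\phi$ is nonconstant, so that no nonzero polynomial in $\phi$ vanishes. We write functions of $(u,w)$ as descending series in $u$ whose coefficients are polynomials in $\sigma$. The exponents are integers in cases i) and ii).

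Suppose $G|_{W=0}=0$ and $G_w$ has leading term $u^\nu q(\sigma)$. Then $G$ and $G_u$ have orders at most $\nu+1$ and $\nu$. By (4) and (10),
$$L[G]=-b_\nu q(\phi)u^{\nu+3}+\text{lower terms}. \tag{14}$$

Apply this to $G=E-e$, so that $\nu$ is the order of $Q$. Suppose $b_\nu\ne0$, which is automatic in cases i) and ii). The leading coefficient of $L[e]+2p$ is constant, so $q$ is constant. Hence $\nu$ is a nonnegative integer $m$, and $\deg e=m+2$. Our normalization gives $m\ge1$.

By (11), $M_n|_{W=0}$ begins with $(2n+3)u^{n+2}$. After rescaling $(E,p)$, we can therefore write
$$E=M_m+\sum_{n<m}c_nM_n+G,\qquad G|_{W=0}=0, \tag{15}$$
with constants $c_n$. The sum converges formally. Lemma 10 gives $L[G]=O(u^m)$. By (14), $G_w$ has order at most $m-3$, except that order $-\frac32$ is also possible when $m=1$ in case iii).

**Case i).** Write $G_w=\sum_{j\ge3}u^{m-j}q_j(\sigma)$. Since $Q$ is a polynomial in $u$ and $w$, it contains $u^n\sigma^i$ only for $i\le n$.

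In (15), the term $u^{m-2}\sigma^2$ of $Q$ comes only from the $w^3$ term of $M_m$. By (11), the latter has coefficient $\frac1{16},-\frac34,-\frac{69}{16}$ for $m=1,2,3$. Hence $m\ge4$.

We have $\sigma=\alpha+\beta u^{-1}+\frac23\dot\alpha u^{-3/2}+\cdots$. By (10), the first non-integer power that a term $u^nq(\sigma)$ of $G_w$ contributes to $L[G]$ is
$$d_n\,\delta\big(q(\alpha)\big)\,u^{n+3/2},\qquad d_n=4n+8-\tfrac23b_{n-3/2}=-\tfrac83(n^2+n-3).$$
So $G$ contributes nothing to $u^{m-1/2}$, and Lemma 10 shows that $\chi$ is constant. The coefficients of $u^m$ and $u^{m-3/2}$ in (3) then give
$$4m(m+1)\psi-b_{m-3}\,q_3(\alpha)\in\mathbb C\alpha,$$
$$-\tfrac43m(m+1)\dot\psi+d_{m-3}\,\delta\big(q_3(\alpha)\big)\in\mathbb C\dot\alpha.$$
Integrate the second relation. The resulting linear system has determinant $-8m(m+1)(m-3)(2m-1)\ne0$. Thus $\psi$ and $q_3(\alpha)$ are polynomials of degree at most one in $\alpha$.

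The term $u^{m-3}\sigma^3$ of $Q$ now comes only from the $w^4$ term of $M_m$. For $m=5$ the latter has coefficient $\frac{2565}{128}$, so $m\ne5$.

The coefficients of $u^{m-1}$ and $u^{m-5/2}$ give
$$-16m^2\ddot\alpha-b_{m-4}\,q_4(\alpha)=P_3(\alpha),$$
$$-\tfrac{16}{15}m(m-9)\dddot\alpha+d_{m-4}\,\delta\big(q_4(\alpha)\big)=P_2(\alpha)\dot\alpha,$$
with $\deg P_j\le j$. Indeed, the remaining terms from $M_m$ have weights $4$ and $\frac{11}2$ and contain $\chi$, $\psi$ or $\dot\psi$. Those from $q_3$ and the lower $M_n$ have weights at most $3$ and $\frac92$.

After one integration, this system has determinant $\frac{96}5m^2(2m-3)(m-5)\ne0$. So $\ddot\alpha$ is a polynomial in $\alpha$ of degree at most 3, and $\dot\alpha^2$ is one of degree at most 4.

Consider a monomial of integer weight $j$ in $\alpha,\chi,\psi$ and their derivatives. It has an even number of dots, so it is a polynomial in $\alpha$. Each dot adds $\frac32$ to the weight and at most 1 to the degree, and $\chi,\psi$ have degrees below their weights. Its degree is therefore less than $j$, unless the monomial is $\alpha^j$.

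Let $E_*$ be the homogeneous part of $E$ of highest degree $N\ge6$. The coefficients of $\alpha^ju^{N+1-j}$ in (3) show that $L[E_*]=0$ on all travelling waves with $\chi=\psi=0$. By Lemma 10, the same holds for $\tilde G=E_*-cM_{N-2}$. Choose $c$ so that $\tilde G|_{w=0}=0$.

Now $\tilde G$ is a form of degree $N$ in $k_1,k_2$. If nonzero, it vanishes along $k_1=3k_2$, that is at $w=0$, with some multiplicity $j\le N$. Then $\tilde G_w$ has integer order $N-1-j\ge-1$. This contradicts (14), applied with $\alpha$ as a free parameter.

Hence $E_*=cM_{N-2}$. This is impossible, because $E_*$ is nonzero and symmetric in $k_1,k_2$, while $M_{N-2}$ is not symmetric.

**Case ii).** Here $\sigma=\beta+O(u^{-3/2})$, so again $G$ contributes nothing to $u^{m-1/2}$. Lemma 10 gives $(m-2)\dot\beta=0$, and $m=2$.

Since $G_w=O(u^{-1})$ and $Q$ is a polynomial in $u$ and $\sigma$, (11) and (15) give
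$$E=7u^4-8u^2w+\tfrac72w^2+(\text{terms of degree}\le3).$$
The coefficients of $u^2$ and $u$ in $L[E]$ have weight at most 4. As $\alpha$ is constant, they contain no derivatives and can be read from (7). They have the forms
$$24\gamma+C_1\beta+C_2,\qquad 576\beta^2+C_3\gamma+C_4\beta+C_5,$$
with constants $C_i$. Both vanish, so $\beta$ satisfies a quadratic equation and is constant. This is a contradiction.

**Case iii).** We first show that either $\dot\gamma$ is constant or $\gamma\in\mathbb C(\dot\gamma)$. Suppose $\dot\gamma$ is nonconstant, and let $u^\nu q(\sigma)$ be the leading term of $Q$. By (8),
$$\sigma=\dot\gamma+\text{const}\cdot\alpha\dot\gamma u^{-1}-\tfrac1{30}\ddot\gamma u^{-3/2}+\cdots,$$
and the first term containing undifferentiated $\gamma$ is $\frac{105}{286}\gamma\dot\gamma u^{-3}$.

If $b_\nu\ne0$, we use (15). The coefficient of $u^m$ in $L[G]$ is a polynomial in $\dot\gamma$, so Lemma 10 gives $\gamma\in\mathbb C[\dot\gamma]$.

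Otherwise $\nu=-\frac32$ or $\nu=-4$. Then $q$ is nonconstant, since $Q$ is a polynomial in $u,W$. Also $L[E-e]=O(u)$, so $e$ is constant. The coefficient of $u^{\nu+3/2}$ in (3) gives
$$\big(4\nu+8+\tfrac1{30}b_{\nu-3/2}\big)\,q'(\dot\gamma)\,\ddot\gamma\in\mathbb C[\dot\gamma].$$
The numerical factor is $\frac95$ or $-\frac{36}5$, so $\mathbb C(\dot\gamma)$ is closed under $\delta$. The coefficient of $u^\nu$ now gives
$$\gamma\Big[4(\nu+1)(\nu+3)\,q(\dot\gamma)-\tfrac{105}{286}\,b_{\nu-3}\,\dot\gamma\,q'(\dot\gamma)\Big]\in\mathbb C(\dot\gamma).$$
The bracket could vanish only if $\deg q$ were $-\frac{143}{105}$ or $\frac{52}{105}$, respectively. So again $\gamma\in\mathbb C(\dot\gamma)$.

We may therefore expand $\dot\gamma$ as a Puiseux series at $\gamma=\infty$:
$$\dot\gamma=c\gamma^\theta+\text{lower powers},\qquad c\ne0,\quad\theta\le1.$$
Indeed, a pole of order $l$ of the rational function $\dot\gamma\mapsto\gamma$ gives $\theta=0$ or $\pm1/l$, and a constant $\dot\gamma$ gives $\theta=0$. On such series, $\delta=\dot\gamma\,\partial_\gamma$.

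Define the *size* of $u^i\gamma^j$ to be $i+3j$. The constants $\alpha,\beta$ have size zero, and $\delta$ does not increase size. A star will denote the part of largest size. Equation (8) gives $\eta_*=\gamma$ and
$$W_*=c\gamma^\theta Z,\qquad Z''=(u^3-\gamma)^{-3/2},\qquad Z=O(u^{-5/2}).$$
So $W$ has size $\omega=3\theta-\frac52\le\frac12$, and $w$ has size at most 1. Both $\partial_x$ and $\partial_t$ raise size by at most $\frac12$. By (4), $\mathcal A$ and $\mathcal B$ raise size by at most 2 and 3. Their top parts $\mathcal A_*,\mathcal B_*$ are the operators of the travelling wave with $\alpha=\beta=0$ and constant $\gamma$. These have polynomial coefficients in $u$ and $\gamma$.

Give the variables $u,W$ of the polynomial $Q$ the sizes $1,\omega$. Let $Q_*$ be its top part, of size $S$. The terms $\mathcal A(E-e)_u-8u(E-e)$ have size at most $S+2$. So $L[e]+2p$ has size at most $S+3$, and its part of size $S+3$ is a polynomial in $u,\gamma$, possibly zero. Taking this part of (3) and setting $\gamma=1$, we get
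$$\mathcal B_*\big(Q_*(u,cZ)\big)\in\mathbb C[u]. \tag{16}$$
This is an identity of convergent series.

On the elliptic curve $z^2=u^3-1$, choose a cycle with $\oint du/z\ne0$. Since $d(u/z)=-\frac12\,du/z-\frac32\,du/z^3$, we have $A=\oint du/z^3\ne0$. Continuation $j$ times around the cycle replaces $Z$ by $Z+j(Au+B)$ for some constant $B$, and leaves the polynomial in (16) unchanged.

Suppose the term of $Q_*$ with the highest power of $W$ is $f(u)W^l$, with $l\ge1$. The coefficient of $j^l$ gives $\mathcal B_*\big(f(u)(Au+B)^l\big)=0$. This is impossible, because $b_n\ne0$ for $n\ge0$.

Thus $Q_*=c'u^m$ for an integer $m\ge0$. It follows that $\deg e=m+2$, so $m\ge1$. The top part of (3) says that $L[c''u^{m+2}+c'u^mw]=0$ on the waves with $\alpha=\beta=0$.

On these waves $w=0$, so $L$ depends only on the Lagrange function modulo $w^2$. The coefficient of $u^{m+3}$ fixes $c''/c'$, which shows that our function is a nonzero multiple of $M_m$ modulo $w^2$. But $L[M_m]=4m(m+1)\gamma u^m+\cdots\ne0$ by Lemma 10. This contradiction completes the proof. ∎

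### 5.4 From smooth solutions to poles

**Lemma 12.** *A solution of (1) holomorphic on $\mathbb C\times D$, where $D$ is a disk, satisfies $u_{2x}=0$.*

*Proof.* Fix a closed disk $|t-t_1|\le2\epsilon$ in $D$, and let $R\ge1$. Let $S_j$ be the maximum of $1+|u|$ on $|x|\le(2-2^{-j})R$, $|t-t_1|\le(2-2^{-j})\epsilon$. By (1),
$$u^2(x,t)=u^2(0,t)+\tfrac13\int_0^x(4u_t-u_{3x})\,dx.$$
Cauchy's estimates give $S_j^2\le CR\,8^jS_{j+1}$, with $C$ independent of $R$ and $j$. The sequence $S_j$ is bounded, so iteration gives
$$S_0\le\prod_{j\ge0}(CR\,8^j)^{2^{-j-1}}=8CR.$$
By Liouville's theorem, $u$ is affine in $x$. ∎

*Proof of Theorem 8.* Sufficiency follows from Propositions 6 and 7. For necessity, use (1) to write (3) as a polynomial relation among $u,u_x,u_{2x},\dots$. This polynomial is nonzero, since by Proposition 11 it does not vanish on the formal solution with $\alpha=t$, $\beta=\gamma=0$. We proceed in three steps.

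**i) The solution is analytic on a dense open set.** Fix an open set. Among the nonzero polynomial relations that hold on some open subset of it, choose one of least differential order $n$, and then of least degree in $u_{nx}$. If $n=0$, then $u$ is locally constant there.

Otherwise, by minimality, the derivative of the relation with respect to $u_{nx}$ is nonzero at some point. Near that point, $u_{nx}$ is an analytic function of $u,\dots,u_{(n-1)x}$. Together with (1), this gives analytic systems of ordinary differential equations, in $x$ and in $t$, for the vector $(u,\dots,u_{(n-1)x})$. So $u$ is analytic there.

**ii) The conclusion holds near each point of analyticity.** Extend $u$ to $\mathbb C\times D$ by Theorem 2. Equation (3) persists. If there is no pole, Lemma 12 applies.

Otherwise the polar set is a curve. It contains no line $t=\text{const}$, because each such line meets the original bidisk. At a generic point it is therefore a graph $x=x_0(t)$. Proposition 11 gives $u_t=\alpha u_x$ there, with $\alpha$ constant, and this identity continues to all of $\mathbb C\times D$.

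**iii) The local descriptions agree.** Consider a point where $(u_x,u_{2x})\ne(0,0)$. The function $J=u_xu_{xt}-u_tu_{2x}$ is $0$ for travelling waves and $\frac32u_x^3$ for (6). If $u_x\ne0$, continuity of $J/u_x^3$ shows that only one of the two types occurs nearby. If $u_{2x}\ne0$, only waves occur.

For type (6), continuity gives $u_{2x}=0$ on a full neighborhood. For waves, the smooth function
$$\frac{u_xu_t+u_{2x}u_{xt}}{u_x^2+u_{2x}^2}$$
is locally constant on a dense set. It is therefore a constant $\alpha$, and $u_t=\alpha u_x$ on a full neighborhood.

So, on each component of the open set $(u_x,u_{2x})\ne(0,0)$, $u$ is a single function (6) or a single wave $f(x+\alpha t)$. Here $f$ is a nonconstant meromorphic solution of $f''=-3f^2+4\alpha f+4\beta$, and $f',f''$ have no common zero by uniqueness. In neither case can $(u_x,u_{2x})$ tend to zero at a finite point. Such a component is therefore the whole domain. If there is no component, $u$ is constant. ∎

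*Proof of Proposition 5.* The equation is $\nabla^2u+4au^3+buK=0$, a nonzero polynomial relation containing $u_{4x}$. It fails for (6), where it reads $8u_x^2+4au^3=0$. In the variables of Section 5.1 it is
$$2(\eta-u^3)\eta'''+(\eta'-3u^2)\eta''+4\eta+(2-b)u\eta'+(4a+3b-10)u^3=0.$$
The coefficients of $u^3,u^2,u,u^{1/2},1$ give
$$4a+3b=10,\quad(1-b)\alpha=0,\quad4\alpha^2+(6-b)\beta=0,\quad(10-b)\dot\alpha=0,\quad\gamma=-4\alpha\beta.$$
So $\alpha,\beta,\gamma$ are constant when $b\ne6$. When $b=6$, we have $\alpha=\gamma=0$, and the coefficient of $u^{-1/2}$ is $-16\dot\beta$, so $\beta$ is constant too.

Steps i)–iii) above now show that $u$ is a travelling wave. For such a wave the displayed conditions are necessary and sufficient, and their solutions are the three stated families. ∎

## 6 Conclusion

We classified the KdV surfaces of the spectral deformation that come from a polynomial variational principle. They are the flat surfaces and the travelling wave surfaces. Each nonconstant wave has a $\lfloor N^2/4\rfloor$-dimensional space of functionals of degree at most $N$, including the trivial one, and (7) computes them by a triangular recursion. The travelling wave assumption of earlier work is thus necessary for every non-flat example, in every degree. It is also necessary for Willmore-like surfaces. Multi-soliton surfaces can be critical only for functionals outside this polynomial class.
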